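\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Le}{{\rm Length}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{On Menzin's conjecture for non-convex bicycle tracks: the sharp bound $3\pi/2$ on backward turning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the front wheel of a unit bicycle goes around a closed curve, the direction of the frame changes by a M\"obius transformation, the monodromy. Menzin conjectured that the monodromy is hyperbolic whenever the curve is simple and bounds area $A>\pi$; Levi and Tabachnikov proved this for convex curves. We determine how far the tangent may turn backward before the conjecture fails. If the curve is oriented counterclockwise and each of its arcs has total curvature at least $-3\pi/2$, then the conjecture holds. Moreover, the half-trace of the monodromy is then at least $\cosh\sqrt{\pi(A-\pi)}$, its value for the circle of the same area. The constant $3\pi/2$ cannot be increased. The same results hold in the hyperbolic plane. The proof replaces the outside of the curve by a complete surface of curvature $-1$ and applies an isoperimetric inequality to large discs in the resulting plane.
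\end{abstract}

\section{Introduction}\label{intro}

Suppose that the front wheel of a bicycle follows a simple closed curve $\Gamma$. This paper is about three questions.
\begin{enumerate}
\item For which shapes of $\Gamma$ does an area larger than that of the disc swept by the frame force the existence of a closed rear track?
\item How strongly does this closed track attract the other ones?
\item What happens in the hyperbolic plane?
\end{enumerate}

We use the standard model: the bicycle is a segment of length $\ell$, and the velocity of its rear end is directed along the segment. Until Section \ref{hyp} we take $\ell=1$. One circuit of the front wheel defines a self-map of the circle of directions of the segment, the monodromy of $\Gamma$. Foote \cite{Fo} discovered that it is a M\"obius transformation. If it is hyperbolic, there are two closed rear tracks, one attracting and one repelling.

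Experimenting with the hatchet planimeter, Menzin \cite{Me} was led to the conjecture that the monodromy is hyperbolic as soon as $\Gamma$ bounds area greater than $\pi$. Foote verified it for parallelograms, and Levi and Tabachnikov \cite{LT} proved it for all convex curves; see also \cite{FLT}. Their proof applies the Wirtinger inequality to the support function of the rear track, so this track must have no inflections. Bor, Hern\'andez-Lamoneda and Tabachnikov \cite{BHT}, who list the non-convex case as open, found a different sufficient condition, a pointwise bound on the curvature. Li, Wei, Zhang and Zhou \cite{LWZZ} showed that the monodromy of a star-shaped curve passes from hyperbolic to elliptic only once as $\ell$ grows.

We measure non-convexity as follows. Orient $\Gamma$ counterclockwise, let $\kappa$ be its curvature, and define the {\it backward turning}
$$
B(\Gamma)=\sup_{I}\left(-\int_I\kappa\,ds\right),
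$$
where $I$ runs over the arcs of $\Gamma$. Convex curves are those with $B=0$. The inequality $B\le\pi$ is Kaplan's condition for close-to-convexity \cite{Ka}; it holds, for example, for star-shaped curves. Once $B$ is allowed to exceed $\pi$, the curve may have bays which are hidden from infinity and have arbitrarily narrow entrances.

Our answer to the first question is that {\it Menzin's conjecture holds for all curves with $B(\Gamma)\le 3\pi/2$, and it fails if $3\pi/2$ is replaced by any larger number} (Theorems \ref{main} and \ref{sharp}). In particular, some restriction on the shape is necessary. The positive statement follows from a sharp inequality, which also answers the second question: if $B(\Gamma)\le3\pi/2$ and $\Gamma$ bounds area $A$, then the half-trace $D(\Gamma)$ of the monodromy satisfies
$$
D(\Gamma)\ge\cosh\sqrt{\pi(A-\pi)}.
$$
Among smooth curves, only circles give equality.

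Section \ref{prel} collects the facts about $D(\Gamma)$ that we need. The starting point, taken from \cite{FLT,BLPT,BHT}, is that the monodromy can be read off from the curve in the hyperbolic plane which has the same curvature function as $\Gamma$.

Section \ref{ext} is the geometric core of the paper. We lower the Gauss curvature of the outside of $\Gamma$ from $0$ to $-1$, keeping the length element and the geodesic curvature of its boundary. The only possible obstruction is that the entrance of a bay might close. We show that if $B<3\pi/2$ then the entrances widen instead. A similar mechanism appears in O'Rourke's work on unfolding convex caps \cite{OR}, where a cut whose directions stay within a right angle opens without overlap. This right angle is our $3\pi/2-\pi$.

In Section \ref{Menzin} we glue the flat inside of $\Gamma$ to the new outside and apply Topping's isoperimetric inequality \cite{To} to very large discs. This gives an inequality for a Hill equation whose monodromy has the same trace as that of $\Gamma$. The idea of attaching an exterior and reading off an invariant at infinity comes from the work of Shi and Tam \cite{ST} on quasi-local mass. See \cite{HWX} for a two-dimensional version, and \cite{CW} for the Hill equation of a hyperbolic end.

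Section \ref{hook} contains the examples showing that $3\pi/2$ is optimal. Section \ref{hyp} treats the hyperbolic plane. There Howe, Pancia and Zakharevich \cite{HPZ} proved Menzin's conjecture for curves with $\kappa\ge1$ and asked whether this assumption is needed. We show that the bound $B\le3\pi/2$ again suffices, and is again optimal.

\section{Preliminaries: the trace of the monodromy}\label{prel}

Curves are piecewise smooth and parameterized by arc length $s$. Simple closed curves are oriented counterclockwise, and their corners have exterior angles in $(-\pi,\pi)$. These angles are included in the total curvature of an arc.

The angle $\alpha$ from the bicycle frame to the tangent of $\Gamma$ satisfies
\begin{equation}\label{bike}
\alpha'=\kappa-\sin\alpha,
\end{equation}
and the signed speed of the rear wheel is $\cos\alpha$, see \cite{LT}. Equation (\ref{bike}) is the projectivization of the linear system
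\begin{equation}\label{lin}
Y'=\frac12\begin{pmatrix}-1&\kappa\\-\kappa&1\end{pmatrix}Y,
\qquad
Y=\sqrt H\begin{pmatrix}\sin(\alpha/2)\\ \cos(\alpha/2)\end{pmatrix},
\end{equation}
in which $H'=H\cos\alpha$. At a corner, $\alpha$ jumps by the exterior angle and $H$ does not change. For a closed curve, let $M(s)\in SL(2,\R)$ be the period matrix of (\ref{lin}) based at the point $s$, and set
$$
D(\Gamma)=\frac12\tr M(s).
$$
The monodromy is hyperbolic if $|D|>1$ and elliptic if $|D|<1$. For the circle of radius $R$ one finds $D=\cosh(\pi\sqrt{R^2-1})$. Here and below, $\cosh\sqrt x$ means $\cos\sqrt{-x}$ if $x<0$. This function has positive derivative for $x>-\pi^2$.

We use two other descriptions of (\ref{lin}). First, identify the unit tangent bundle of the hyperbolic plane $H^2$ with $PSL(2,\R)$. Then (\ref{lin}) is the Frenet equation of a curve of curvature $\kappa(s)$ in $H^2$, see \cite{FLT,BLPT,BHT}. Consequently, the transport matrix along an arc in $H^2$ is determined, up to sign, by the unit tangent vectors at its ends. For a closed curve on a surface of curvature $-1$, the number $|D|$ is determined by the holonomy of the hyperbolic structure along the curve. By continuity, $D$ itself is constant under isotopies of such a curve.

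Second, let $\Gamma$ lie in $\R^2=\C$ and write $\Gamma'=e^{i\tau}$. Then $\xi=\sqrt H e^{i(\tau-\alpha)/2}$ satisfies $\xi'=\frac12\Gamma'\bar\xi$, an equation valid in any parameterization. Hence $D$ is continuous on simple closed curves with respect to $L^1$-convergence of their velocities. So is the area.

\begin{lemma}\label{approx}
Let $\Gamma$ be a simple closed plane curve with $B(\Gamma)\le b$, where $b>0$. There are real analytic simple closed curves $\Gamma_\eps$ with $B(\Gamma_\eps)<b$ whose areas and half-traces tend to those of $\Gamma$.
\end{lemma}

\paragraph{\bf Proof.} Let $L$ be the length of $\Gamma$, so that $\tau(s+L)=\tau(s)+2\pi$. Let $\tau_\eps$ be the convolution of $\tau$ with a Gaussian of variance $\eps$. For $0\le d\le L$, the periodic function $\tau(s)-\tau(s+d)$ is at most $b$ and has non-positive mean. Therefore $\tau_\eps(s)-\tau_\eps(s+d)<b$, and by compactness the maximum over $s$ and $d$ is less than $b$.

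Put $T_\eps=e^{i\tau_\eps}$. As $\eps\to0$, the vector $\int_0^LT_\eps\,ds$ tends to zero, and the matrix $\int_0^LT_\eps\otimes T_\eps\,ds$ has a positive definite limit. So there are vectors $a_\eps\to0$ such that $(1+a_\eps\cdot T_\eps)T_\eps$ has zero mean. This is the velocity of a closed analytic curve $\Gamma_\eps$ with tangent angle $\tau_\eps$, and it tends to $\Gamma'$ in $L^1$. On each parameter interval of a fixed small length it takes values in an open half-plane. Together with uniform convergence of the curves, this shows that $\Gamma_\eps$ is simple for small $\eps$.
\proofend

Next we compute the first variation of $D$. Let $m_{ij}(s)$ be the entries of $M(s)$, and put $h=(m_{12}-m_{21})/4$.

\begin{lemma}\label{var}
Let $\Gamma$ be a closed curve in the plane of constant curvature $-t$. Move it along its right normal with speed $v(s)$, where $v$ is smooth and vanishes near the corners. Then the first variation of $D$ equals $(1-t)\int_\Gamma hv\,ds$.
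\end{lemma}

\paragraph{\bf Proof.} The variations of the forms $ds$ and $\kappa\,ds$ are $\kappa v\,ds$ and $(tv-v'')\,ds$, and the variation of $D$ is linear in this pair. For $t=1$ it vanishes, because the transport along an arc in $H^2$ depends only on its ends. Hence, for any $t$, the result is the same as if we kept $ds$ and varied $\kappa$ by $(t-1)v$. By variation of constants in (\ref{lin}), it equals
$$
\frac14\int_\Gamma(t-1)v\,\tr\left[M(s)\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right]ds=(1-t)\int_\Gamma hv\,ds,
$$
as claimed.
\proofend

\section{The hyperbolic exterior of a plane curve}\label{ext}

In this section $\Gamma$ is a real analytic simple closed plane curve of length $L$, and $B(\Gamma)<3\pi/2$. For $t\in[0,1]$, define $F_t(s,r)$ by
$$
\partial_r^2F_t=tF_t,\qquad F_t(s,0)=1,\qquad \partial_rF_t(s,0)=\kappa(s).
$$
A {\it $t$-exterior} of $\Gamma$ is a complete Riemannian surface $E$ of constant curvature $-t$, diffeomorphic to $S^1\times[0,\infty)$, whose metric near the boundary $r=0$ is
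\begin{equation}\label{collar}
dr^2+F_t(s,r)^2ds^2,\qquad s\in\R/L\Z.
\end{equation}
Thus $\partial E$ has the same length element and curvature as $\Gamma$, and we denote it by $\Gamma$ too. The outside of $\Gamma$ in the plane is a $0$-exterior.

\begin{theorem}\label{exist}
The curve $\Gamma$ has a $1$-exterior.
\end{theorem}

The proof is by continuity in $t$. The {\it width} of $E$ is the supremum of those $w$ for which the normal exponential map embeds $\Gamma\times[0,w)$ in $E$. Formula (\ref{collar}) holds on this collar. Fix $\rho>0$, less than the width of the outside of $\Gamma$ in the plane, and so small that
\begin{equation}\label{rho}
4\rho\max|\kappa|<\pi,\qquad \frac12\le F_t\le2\quad{\rm for}\ \ 0\le r\le2\rho,\ \ 0\le t\le1.
\end{equation}

We first show how to fill in an exterior without creating positive curvature.

\begin{lemma}\label{cap}
Let $E$ be a $t$-exterior of width at least $\rho$, and let $0<\delta\le\rho/2$. One can change the metric in the strip $r\le\delta$ and attach a flat disc, so as to obtain a smooth complete simply connected surface $S$ of non-positive curvature. The metric of the disc together with the collar $r<\rho$ depends only on $\Gamma$, $\delta$ and $t$, and is smooth in $t$. As $\delta\to0$, the area of the strip tends to zero, and the area of the disc tends to the area bounded by $\Gamma$.
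\end{lemma}

\paragraph{\bf Proof.} Write $F_t=1+\kappa r+tG$, where $G_{rr}=F_t$ and $G=G_r=0$ at $r=0$. By (\ref{rho}), $G\ge r^2/4$ on the collar. Choose a smooth convex non-decreasing function $\Phi(x)$ which equals a constant $c$ near $x=0$ and equals $x$ for $x\ge\delta^2/4$. Then $0\le\Phi(x)-x\le c\le\delta^2/4$ for $x\ge0$. Replace $F_t$ in (\ref{collar}) by
$$
f=1+\kappa r+t\Phi(G).
$$
Nothing changes for $r\ge\delta$. The curvature $-f_{rr}/f$ is non-positive, since
$$
f_{rr}=t\left(\Phi''(G)G_r^2+\Phi'(G)F_t\right)\ge0.
$$
Near $r=0$ we have $f=1+tc+\kappa r$. This is the Euclidean metric just outside the dilated curve $(1+tc)\Gamma$, so the disc bounded by that curve can be attached smoothly.
\proofend

By the Cartan--Hadamard theorem, geodesic circles in $S$ are smooth and strictly convex. Taking a large one, we obtain a curve $C\subset E$, isotopic to $\Gamma$ and as far from it as we wish, with curvature $k>0$. The part of $E$ outside $C$ is $C\times[0,\infty)$ in normal coordinates.

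\begin{lemma}\label{closed}
The set of those $t\in[0,1]$ for which there is a $t$-exterior of width at least $\rho$ is closed.
\end{lemma}

\paragraph{\bf Proof.} Let $t_j$ be in this set and $t_j\to t$. Apply Lemma \ref{cap} with $\delta=\rho/2$ to obtain surfaces $S_j$, and choose base points in the attached discs. The injectivity radii are infinite. The curvature and each of its covariant derivatives are bounded uniformly in $j$, since the curvature is constant on each side of the modified strip. By the smooth Cheeger--Gromov compactness theorem \cite{Ha}, a subsequence of the metrics, written in normal coordinates at the base points, converges smoothly on compact sets to a complete metric on $\R^2$.

Let $U_j\subset S_j$ be the disc together with the open collar $r<\rho$. The surfaces $U_j$ converge smoothly to the corresponding surface $U$ for the parameter $t$. A subsequence of the inclusions $U_j\to S_j$ converges to a local isometry $U\to\R^2$. It is injective: a small ball about a point of $U_j$ is also a full ball of $S_j$, so the images of distinct points stay a definite distance apart. Away from the disc and the strip $r\le\delta$, the limit metric has curvature $-t$. Remove the open disc and restore the metric (\ref{collar}) on the strip. The result is a $t$-exterior of width at least $\rho$.
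\proofend

The next lemma is a version of the Ehresmann--Thurston deformation principle with prescribed boundary.

\begin{lemma}\label{deform}
Let $E$ be a $t_1$-exterior of width at least $\rho$, and let $N$ be the compact annulus between $\Gamma$ and $C$. The metric of $N$ belongs to a smooth family $g_t$, defined for $t\in[0,1]$ near $t_1$, such that each $(N,g_t)$ extends to a $t$-exterior. Near $\Gamma$, all the metrics $g_t$ have the form (\ref{collar}) in the same coordinates.
\end{lemma}

\paragraph{\bf Proof.} Identify $N$ with $\R/L\Z\times[0,1]$ by coordinates $(s,r)$ which are the normal ones for small $r$. Realize the plane $X_t$ of curvature $-t$ on $\R^2$ by means of normal coordinates at a point. Let $\Gamma_t:\R\to X_t$ be the curve of curvature $\kappa(s)$ with a fixed initial vector at the origin, and let $e_t(s,r)$ be its right normal exponential map. There is an isometry $I_t$ of $X_t$ such that $e_t(s+L,r)=I_te_t(s,r)$. All these objects are smooth in $t$.

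Let $\varphi:\R\times[0,1]\to X_{t_1}$ be the developing map of $N$ which equals $e_{t_1}$ for small $r$. It satisfies $\varphi(s+L,r)=I_{t_1}\varphi(s,r)$. Take a cut-off function $\chi(r)$ equal to $1$ near $0$, and a smooth function $\theta(s)$ equal to $0$ near $0$ and to $1$ near $L$. Using the linear structure of $\R^2$, put $\psi_t=\varphi+\chi\,(e_t-e_{t_1})$ and
$$
\varphi_t(s,r)=(1-\theta(s))\,\psi_t(s,r)+\theta(s)\,I_t\psi_t(s-L,r),\qquad 0\le s\le L.
$$
This map extends smoothly to all $s$ by the rule $\varphi_t(s+L,r)=I_t\varphi_t(s,r)$. It equals $e_t$ for small $r$, and $\varphi_{t_1}=\varphi$. So for $t$ near $t_1$ it is an immersion, and the pull-back of the metric of $X_t$ descends to a metric $g_t$ on $N$.

The curvature of $C$ remains positive. Therefore formula (\ref{collar}), written for $C$ instead of $\Gamma$, defines a complete metric on $C\times[0,\infty)$ which continues $g_t$ smoothly.
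\proofend

It remains to control the width. Call a simple geodesic segment $\sigma$ in a $t$-exterior a {\it neck} if it meets $\Gamma$ only at its two end points, and does so at right angles. A neck cuts off a disc $P$, its {\it bay}, bounded by $\sigma$ and an arc $\beta$ of $\Gamma$. Orient $\partial P$ so that $P$ is on the left. This reverses the orientation of $\Gamma$, so that
\begin{equation}\label{bay}
\mbox{\it every subarc of $\beta$ has total curvature less than $3\pi/2$.}
\end{equation}
By the Gauss--Bonnet theorem, the total curvature of $\beta$ itself is at least $\pi$. In view of (\ref{rho}),
\begin{equation}\label{long}
\Le(\beta)>4\rho.
\end{equation}

Develop $P$ into $X_t$. Let $x$ be the signed distance to the line containing $\sigma$, positive on the side where $P$ adjoins $\sigma$. Define a function on $P$ by $u=\sinh(\sqrt t\,x)/\sqrt t$, or $u=x$ if $t=0$. Then
\begin{equation}\label{hess}
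\Hess u=tu\,g,\qquad |\nabla u|\ge1.
\end{equation}
On $\sigma$ the function $u$ vanishes, and $\nabla u$ is the inner unit normal.

The following lemma says that a bay lies entirely on one side of its neck. This is where the bound on $B(\Gamma)$ is used.

\begin{lemma}\label{side}
The function $u$ is positive in the interior of $P$.
\end{lemma}

\paragraph{\bf Proof.} Let $c$ be a shortest path in $P$ from $\sigma$ to a given interior point. It is simple and of class $C^1$ (see \cite{AA}). It leaves $\sigma$ orthogonally; this is true at the ends of $\sigma$ as well, since the corners of $P$ are right angles. The path consists of finitely many geodesic segments and arcs of $\beta$. Indeed, a short geodesic segment tangent to $\beta$ at both ends spans an arc containing a zero of $\kappa$, and the analytic function $\kappa$ has finitely many zeros.

Call a common point of $c$ and $\beta$ a {\it right contact} if the two curves have the same direction there, so that the wall is to the right of $c$. Call it a {\it left contact} otherwise. A shortest path bends to the right only along right contacts, and to the left only along left contacts.

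We claim that the total curvature $T$ of any subarc of $c$ satisfies
\begin{equation}\label{quarter}
|T|<\pi/2.
\end{equation}
Reversing the orientation of $P$ interchanges left and right and preserves (\ref{bay}), so we may assume that $T>0$. Move the end of the subarc back to its last left contact $q$. Move its beginning back to the nearest right contact $p$ or, if there is none, to the initial point $p$ of $c$. Neither operation decreases $T$.

Suppose that $p$ is a right contact. The part of $c$ from $\sigma$ to $q$ divides $P$, and the part of $\beta$ on its right is the one that precedes $q$. So $p$ precedes $q$ on $\beta$. Consider the loop which follows $\beta$ from $p$ to $q$ and returns along $c$. It is $C^1$ at $q$ and has a cusp, of exterior angle $\pi$, at $p$. An arbitrarily $C^1$-small push of $c$ off $\beta$ between $p$ and $q$ makes this loop simple, and then it bounds a disc on its left. The Gauss curvature is non-positive, so the Gauss--Bonnet theorem gives
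$$
(\mbox{total curvature of $\beta$ from $p$ to $q$})-T+\pi\ge2\pi.
$$
By (\ref{bay}), $T<\pi/2$. If $p$ is not a right contact, then it lies on $\sigma$. In this case go from $p$ along $\sigma$ to the initial point of $\beta$, then along $\beta$ to $q$, and return along $c$. Two right angles replace the cusp, and the conclusion is the same. This proves (\ref{quarter}).

Let $\omega$ be the angle from $\nabla u$ to $c'$, and let $k_c$ be the curvature of $c$. Initially $u=\omega=0$. By (\ref{hess}), along $c$ we have
$$
u'=|\nabla u|\cos\omega,\qquad \omega'=k_c-\frac{tu}{|\nabla u|}\sin\omega.
$$
Suppose that $|\omega|$ reaches $\pi/2$, and consider the first such moment; say, $\omega=\pi/2$. Up to this moment $u\ge0$. On the arc from the last zero of $\omega$ to this moment we therefore have $\omega'\le k_c$. So this arc has total curvature at least $\pi/2$, contrary to (\ref{quarter}). Hence $|\omega|<\pi/2$ throughout, and $u$ increases strictly along $c$.
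\proofend

\begin{lemma}\label{open}
In the setting of Lemma \ref{deform}, let $\sigma$ be a neck of $E$ disjoint from $C$, with bay $P$. Then
$$
\frac{d}{dt}\Big|_{t=t_1}\Le_{g_t}(\sigma)=\int_Pu\,dA>0.
$$
\end{lemma}

\paragraph{\bf Proof.} Note that $P\subset N$, since $C$ is not contractible in $E$. Let $\dot g$ be the derivative of $g_t$ at $t_1$. The variation of the Gauss curvature is given by $2\dot K=\dv\dv\dot g-\Delta\tr\dot g-K\tr\dot g$. In our case,
$$
-2=\dv\dv\dot g-\Delta\tr\dot g+t_1\tr\dot g.
$$
Multiply by $u$ and integrate by parts over $P$. The interior term vanishes because $\Hess u-(\Delta u)g+t_1ug=0$ by (\ref{hess}). With $\nu$ the outer unit normal, we obtain
$$
-2\int_Pu\,dA=\int_{\partial P}\Big(u\,(\dv\dot g)(\nu)-u\,\partial_\nu\tr\dot g-\dot g(\nabla u,\nu)+(\tr\dot g)\,\partial_\nu u\Big).
$$
The arc $\beta$ contributes nothing, since $\dot g=O(r^2)$ by (\ref{collar}). On $\sigma$ we have $u=0$ and $\nabla u=-\nu$, so the integrand is $\dot g(\nu,\nu)-\tr\dot g=-\dot g(\sigma',\sigma')$. The derivative of the length is $\frac12\int_\sigma\dot g(\sigma',\sigma')$, which gives the formula. Positivity follows from Lemma \ref{side}.
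\proofend

\paragraph{\bf Proof of Theorem \ref{exist}.} The set in Lemma \ref{closed} is closed and contains $0$. It suffices to show that, with each point $t_1<1$, it contains all slightly larger values of $t$. Apply Lemma \ref{deform}, with $C$ at distance more than $2\rho$ from $\Gamma$. Suppose that, for some sequence $t'_j\downarrow t_1$, the resulting exteriors have widths $w_j<\rho$.

By (\ref{rho}), there are no focal points within distance $2\rho$ of the boundary. So at a cut point nearest to the boundary two normals meet, and they meet at angle $\pi$ by the usual argument of Klingenberg. They form a $g_{t'_j}$-geodesic $\sigma_j$ of length $2w_j$, orthogonal to $\Gamma$ at both ends.

Embeddings of compact collars are stable under perturbation, hence $w_j\to\rho$. Passing to a subsequence, we may assume that $\sigma_j$ converges smoothly to a $g_{t_1}$-geodesic $\sigma$ of length $2\rho$, orthogonal to $\Gamma$ at both ends. Its two halves are distinct normals of length $\rho$, and they meet only at the midpoint because the width is at least $\rho$. Thus $\sigma$ is a neck.

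We claim that $\Le_{g_{t_1}}(\sigma_j)\ge2\rho$ for large $j$. Otherwise $\sigma_j$ lies in the collar $r<\rho$ of the metric $g_{t_1}$. Projecting along the normals and using $F_{t_1}\ge1/2$, we see that it is homotopic, with fixed ends, to a path in $\Gamma$ of length less than $4\rho$. But it is also homotopic to an arc of $\Gamma$ close to the arc $\beta$ of the bay of $\sigma$. Since $\Gamma$ is a deformation retract of $E$, this contradicts (\ref{long}).

By Lemma \ref{open} and continuity, $\Le_{g_t}(\sigma_j)$ increases with $t$ on $[t_1,t'_j]$ for large $j$. Therefore $2w_j>2\rho$, a contradiction.
\proofend

\section{Proof of the area inequality}\label{Menzin}

\begin{theorem}\label{main}
Let $\Gamma$ be a piecewise smooth simple closed plane curve bounding area $A$, and let $B(\Gamma)\le3\pi/2$. Then
\begin{equation}\label{ineq}
D(\Gamma)\ge\cosh\sqrt{\pi(A-\pi)}.
\end{equation}
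In particular, the monodromy is hyperbolic if $A>\pi$. If $\Gamma$ is smooth, equality holds in (\ref{ineq}) if and only if $\Gamma$ is a circle.
\end{theorem}

Besides Theorem \ref{exist}, we need two ingredients. The first is Topping's inequality \cite[Theorem 1]{To}. For a smoothly bounded compact disc of area $a$ and perimeter $\Lambda$ in a complete orientable surface, it states that
\begin{equation}\label{top}
4\pi a\le\Lambda^2+2\int_0^a(a-x)K^*(x)\,dx,
\end{equation}
where $K^*$ is the decreasing rearrangement of the Gauss curvature of the disc. The second is a property of Hill's equation.

\begin{lemma}\label{hill}
Let $q(x)$ be smooth and periodic, and let $m>-\pi^2$. Suppose that, for every smooth positive function $y$ with the same period,
\begin{equation}\label{form}
\int y^{-2}dx\ \int(y'^2+qy^2)\,dx\ge m,
\end{equation}
the integrals being taken over the period. Then the half-trace of the period matrix of $w''=qw$ is at least $\cosh\sqrt m$.
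\end{lemma}

\paragraph{\bf Proof.} Consider the equations $w''=(q+\mu)w$. By Floquet theory \cite{MW}, there are $\mu_1<\mu_0$ with the following properties. For $\mu>\mu_0$ there are two independent positive Floquet solutions $w_\pm$. For $\mu=\mu_0$ there is a positive periodic solution $w_+=w_-$. For $\mu_1<\mu<\mu_0$ there are complex conjugate Floquet solutions $w_\pm$ without zeros, whose arguments change over a period by $\pm\vartheta(\mu)$; here $0<\vartheta<\pi$, and $\vartheta\to\pi$ as $\mu\downarrow\mu_1$.

In each case $y=\sqrt{w_+w_-}$ is positive and periodic. Since the Wronskian is constant, $w_\pm$ are multiples of $y\exp(\pm c\int_0^xy^{-2})$, where $c$ is a real or imaginary constant. Substitution gives $y''+c^2y^{-3}=(q+\mu)y$. Multiplying by $y$ and integrating, we find
$$
\int y^{-2}dx\ \int\left(y'^2+(q+\mu)y^2\right)dx=\left(c\int y^{-2}dx\right)^2=:n(\mu).
$$
The half-trace is $\cosh\sqrt{n(\mu)}$, and $n=-\vartheta^2$ on $(\mu_1,\mu_0)$. By (\ref{form}), $n(\mu)\ge m$ whenever $\mu>\mu_1$ and $\mu\ge0$. Since $n(\mu)\to-\pi^2<m$ as $\mu\downarrow\mu_1$, we must have $\mu_1<0$. Hence $n(0)\ge m$.
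\proofend

\paragraph{\bf Proof of Theorem \ref{main}.} By Lemma \ref{approx}, it suffices to prove (\ref{ineq}) when $\Gamma$ is analytic and $B(\Gamma)<3\pi/2$. Let $E$ be a $1$-exterior of width at least $\rho$, as constructed in Section \ref{ext}, and let $C\subset E$ be the curve of curvature $k>0$ introduced there. Since $C$ is isotopic to $\Gamma$ in $E$, we have $D(C)=D(\Gamma)$.

On $C$, introduce a parameter $x$ and a periodic function $q$ by
$$
dx=\frac{1+k}{2}\,ds,\qquad q=\frac{1-k}{1+k}.
$$
If $Y=(Y_1,Y_2)$ solves (\ref{lin}) along $C$, then
$$
\frac{d}{dx}(Y_1+Y_2)=Y_2-Y_1,\qquad \frac{d}{dx}(Y_2-Y_1)=q\,(Y_1+Y_2).
$$
Thus $D(\Gamma)$ is the half-trace for the Hill equation $w''=qw$. The metric of $E$ outside $C$ is
$$
dr^2+(\cosh r+k\sinh r)^2ds^2=dr^2+(e^r+qe^{-r})^2dx^2,
$$
where $r$ now denotes the distance to $C$.

Given a positive periodic function $y(x)$, consider the closed curve $r=R-2\ln y(x)$ with $R$ large. Its length is
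\begin{equation}\label{len}
\Lambda=e^R\int y^{-2}dx+e^{-R}\int(2y'^2+qy^2)\,dx+O(e^{-3R}).
\end{equation}
Let $b$ be the area of the part of $E$ between this curve and $\Gamma$. By the Gauss--Bonnet theorem, the area between $C$ and $\Gamma$ is $\int_Ck\,ds-2\pi=\int(1-q)\,dx-2\pi$. Adding the area outside $C$, we get
\begin{equation}\label{ar}
2\pi+b=e^R\int y^{-2}dx-e^{-R}\int qy^2dx.
\end{equation}

Now fill in $E$ as in Lemma \ref{cap}. Our curve bounds a disc of area $a_\delta$ on which $K\le0$, and $K=-1$ on a part of area $b_\delta$. Here $a_\delta\to A+b$ and $b_\delta\to b$ as $\delta\to0$. Inequality (\ref{top}) gives $\Lambda^2\ge4\pi a_\delta+b_\delta^2$. In the limit $\Lambda^2\ge4\pi(A+b)+b^2$, that is,
\begin{equation}\label{mass}
\Lambda^2-(2\pi+b)^2\ge4\pi(A-\pi).
\end{equation}
By (\ref{len}) and (\ref{ar}), as $R\to\infty$ the left hand side tends to
$$
4\int y^{-2}dx\ \int(y'^2+qy^2)\,dx.
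$$
So (\ref{form}) holds with $m=\pi(A-\pi)>-\pi^2$, and Lemma \ref{hill} yields (\ref{ineq}).

Circles give equality. Conversely, let equality hold for a smooth curve with $B(\Gamma)\le3\pi/2$. A small smooth deformation supported inside a closed arc on which $\kappa\ne0$ does not change $B$, since the tangent angle on this arc remains monotone with the same end values. Hence the first variation of the difference of the two sides of (\ref{ineq}) vanishes for such deformations. By Lemma \ref{var}, on the set $\{\kappa\ne0\}$ the function $h$ equals the derivative in $A$ of the right hand side of (\ref{ineq}), a positive constant.

The derivative of $M(s)$ is the commutator of the coefficient matrix of (\ref{lin}) with $M(s)$. Explicitly, with $h_1=(m_{12}+m_{21})/4$ and $h_2=(m_{22}-m_{11})/4$,
$$
h'=-h_1,\qquad h_1'=\kappa h_2-h,\qquad h_2'=-\kappa h_1.
$$
On an interval where $h$ is a positive constant, $h_1=0$, the function $h_2$ is constant, and $\kappa h_2=h$. So $\kappa$ is locally constant on $\{\kappa\ne0\}$. By continuity it is constant everywhere, and $\Gamma$ is a circle.
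\proofend

\begin{corollary}\label{rear}
If $B(\Gamma)\le3\pi/2$ and $A>\pi$, then the signed length of each of the two closed rear tracks $\gamma$ satisfies
$$
\Le(\gamma)^2\ge4\pi(A-\pi).
$$
The derivative of the monodromy at its attracting fixed point is at most $\exp(-2\sqrt{\pi(A-\pi)})$.
\end{corollary}

\paragraph{\bf Proof.} Since $H'=H\cos\alpha$ and $D>1$, the eigenvalues of $M$ are $e^{\pm\Le(\gamma)/2}$. The derivatives at the fixed points are their squares. Now apply (\ref{ineq}).
\proofend

The signed area of $\gamma$ is $A-\pi$, cf. \cite{LT}. So the corollary says that these rear tracks obey the isoperimetric inequality even though their length is counted with signs, which alternate at the cusps.

\section{A circle with a hook}\label{hook}

\begin{theorem}\label{sharp}
For every $b>3\pi/2$ there is a real analytic simple closed plane curve with $B<b$ which bounds area greater than $\pi$ and has elliptic monodromy.
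\end{theorem}

\paragraph{\bf Proof.} On the unit circle, system (\ref{lin}) has the periodic solution $Y$ with $\alpha=\pi/2$ and $H=1$, and the period matrix acts on vectors $Z$ by
\begin{equation}\label{parab}
M(s)Z=Z+2\pi\det(Y(s),Z)\,Y(s).
\end{equation}

Choose $\eps\in(0,\pi/2)$ with $3\pi/2+\eps<b$, and a number $\mu$ with
\begin{equation}\label{mu}
\tan\eps<\mu<\sinh(1)\tan\eps.
\end{equation}
For small $\eta>0$, attach to the circle at the point $1\in\C$ a hook made of two segments. The first has length $1$ and direction $e^{i\eps}$. Then the hook turns left through $\pi-\eta$ and continues for length $1-\mu\eta$. The real part of its tip is
$$
1+\eta\,(\mu\cos\eps-\sin\eps)+O(\eta^2)>1,
$$
so the hook meets the closed unit disc only at its base.

Let $\Gamma_0$ be the closed curve which goes around the circle, runs out along the hook, turns left through $\pi$ at the tip, and comes back. Its exterior angles are, in order,
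$$
-(\pi/2-\eps),\quad \pi-\eta,\quad \pi,\quad -(\pi-\eta),\quad -(\pi/2+\eps).
$$
Hence $B(\Gamma_0)=3\pi/2+\eps-\eta<b$. The trips out and back cancel, as one sees from the equation for $\xi$ in Section \ref{prel}. So $\Gamma_0$ has area $\pi$ and $D(\Gamma_0)=1$, and $Y$ extends to a periodic solution on $\Gamma_0$. Formula (\ref{parab}) is invariant under transport by $SL(2,\R)$, so it holds along the hook too. Therefore $h=\pi H/2$ on all of $\Gamma_0$.

Let us compute $H$ at the tip. After the first corner, $\alpha=\eps$. At the end of the first segment,
$$
(Y_1,Y_2)=\left(e^{-1/2}\sin(\eps/2),\ e^{1/2}\cos(\eps/2)\right).
$$
The second corner takes this vector to $(Y_2+\eta Y_1/2,\ -Y_1+\eta Y_2/2)+O(\eta^2)$. At the tip, therefore,
\begin{align*}
H&=e^{-1+\mu\eta}(Y_2^2+\eta Y_1Y_2)+e^{1-\mu\eta}(Y_1^2-\eta Y_1Y_2)+O(\eta^2)\\
&=1+\eta\,(\mu\cos\eps-\sinh(1)\sin\eps)+O(\eta^2).
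\end{align*}
By (\ref{mu}), this is less than $1$ for small $\eta$. Fix such an $\eta$.

Now choose a smooth function $v$ consisting of a positive bump on the outgoing second segment, where $H<1$, and a negative bump on the circle, where $H=1$. Their sizes can be chosen so that
$$
\int v\,ds>0>\int Hv\,ds.
$$
By Lemma \ref{var}, a small displacement along the right normal with speed $v$ gives a curve with area greater than $\pi$ and $0<D<1$. We still have $B<b$.

This curve touches itself along the hook. Translate each of the four strands of the hook slightly to its right, extend or shorten adjacent pieces so that they meet, and join the two ends at the tip by a short perpendicular segment. The result is a simple curve, and the strict inequalities persist if the translations are small. Finally, apply Lemma \ref{approx}.
\proofend

\section{Bicycles in the hyperbolic plane}\label{hyp}

For a bicycle of length $\ell$ in $H^2$, equation (\ref{bike}) becomes $\alpha'=\kappa-\coth\ell\,\sin\alpha$, see \cite{HPZ} (where the angle is our $\pi-\alpha$). Multiply all lengths by $\coth\ell$. Then we recover (\ref{bike}), in the plane $X_{t_0}$ of curvature $-t_0$, where $t_0=\tanh^2\ell$. We define $D(\Gamma)$ by (\ref{lin}) after this rescaling. The definition of $B(\Gamma)$ is unchanged, with $\kappa$ the geodesic curvature.

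\begin{theorem}\label{hyper}
Let $\Gamma\subset H^2$ be a smooth simple closed curve with $B(\Gamma)\le3\pi/2$, bounding the same area as a circle of radius $R$. Then
$$
D(\Gamma)\ge\cosh\left(\pi\sqrt{\frac{\sinh^2R}{\sinh^2\ell}-1}\right),
$$
with equality for circles. In particular, the monodromy is hyperbolic if the area exceeds $2\pi(\cosh\ell-1)$. For every $\ell$, the last statement fails if $3\pi/2$ is replaced by a larger number.
\end{theorem}

\paragraph{\bf Proof.} We work in $X_{t_0}$, where $\Gamma$ bounds area $A=2\pi(\cosh R-1)/t_0$. Euclidean geometry entered the previous proofs in four places.

{\it Approximation.} Suppose that $B(\Gamma)=3\pi/2$, and move $\Gamma$ along the outer normal with speed $v=-\kappa$. An arc $[s_1,s_2]$ of total curvature $-3\pi/2$ minimizes the total curvature, so $\kappa'(s_1)\le0\le\kappa'(s_2)$. By the formula in the proof of Lemma \ref{var}, its total curvature changes at the rate
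$$
\kappa'(s_2)-\kappa'(s_1)+3\pi t_0/2>0.
$$
Such arcs form a compact set, so the deformed curves have $B<3\pi/2$. This condition is $C^2$-open, hence we may also assume that $\Gamma$ is analytic.

{\it Filling in.} We start from the outside of $\Gamma$ in $X_{t_0}$ and let $t$ run over $[t_0,1]$. In Lemma \ref{cap} we attach the inside of $\Gamma$ itself and take
$$
f=F_{t_0}+\chi(r)\,W,\qquad W=F_t-F_{t_0}.
$$
Here $\chi$ is non-decreasing, vanishes near $0$, equals $1$ for $r\ge\delta$, and satisfies $r^2|\chi''|\le t_0/2$. One can take $\chi=\chi_0(\eps\ln(r/\delta))$, where $\chi_0$ rises from $0$ to $1$ on $[-1,0]$ and $\eps$ is small. We have $W_{rr}=tW+(t-t_0)F_{t_0}$, and $W=W_r=0$ at $r=0$. So $W$, $W_r$ and $W_{rr}$ are non-negative on the collar. Also $W_{rr}\le tF_t\le2$, whence $W\le r^2$. Therefore $f_{rr}\ge t_0/2-r^2|\chi''|\ge0$. The rest of Section \ref{ext} applies without change and gives a $1$-exterior.

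{\it The isoperimetric inequality.} The attached disc now has curvature $-t_0$. In the limit $\delta\to0$, inequality (\ref{top}) gives
$$
\Lambda^2\ge4\pi(A+b)+t_0(A^2+2Ab)+b^2.
$$
The total curvature of $\Gamma$ is $2\pi+t_0A$, so the left hand side of (\ref{ar}) becomes $2\pi+t_0A+b$. In place of (\ref{mass}) we obtain
$$
\Lambda^2-(2\pi+t_0A+b)^2\ge(1-t_0)(4\pi A+t_0A^2)-4\pi^2=4\pi^2\left(\frac{\sinh^2R}{\sinh^2\ell}-1\right).
$$
Lemma \ref{hill} yields the stated inequality. For a circle, (\ref{lin}) has constant coefficients, and equality is checked directly.

{\it The hook.} Start with the circle of geodesic curvature $1$ in $X_{t_0}$; before rescaling, its radius is $\ell$. Attach a hook with the same lengths and angles as in Section \ref{hook}. Formula (\ref{parab}) holds with $2\pi$ replaced by the length of this circle, and the computation of $H$ is the same. By the Jacobi equation, the tip lies at signed distance
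$$
\eta\,(\mu\cos\eps-j\sin\eps)+O(\eta^2),\qquad j=\frac{\sinh\sqrt{t_0}}{\sqrt{t_0}},
$$
beyond the geodesic tangent to the circle at the base of the hook. Since $j<\sinh(1)$, we can replace (\ref{mu}) by $j\tan\eps<\mu<\sinh(1)\tan\eps$. The factor $1-t_0$ in Lemma \ref{var} is positive, so the same deformation increases the area and makes the monodromy elliptic. Separating the strands and rounding the corners changes the area, $B$ and $D$ arbitrarily little, and gives the required smooth simple curve.
\proofend

One question is left open. Let ${\cal A}(b)$ be the supremum of the areas bounded by simple closed plane curves with $B\le b$ and non-hyperbolic monodromy. We have shown that ${\cal A}(b)=\pi$ precisely when $b\le3\pi/2$. What is ${\cal A}(b)$ for a given larger value of $b$?

\end{document}
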